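\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Open Problem}
\renewcommand{\paragraph}[1]{\vskip 4pt plus1pt \noindent \textbf{#1}}

\title{Can many cliques look exactly planted? A short proof of the lower bound in the semi-random model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Steinhardt's theorem that planted cliques of size $o(\sqrt n)$ cannot be recovered, even approximately, in the semi-random model. The original proof builds a graph with many overlapping cliques and shows, through a sequence of KL divergence estimates, that each is approximately a planted clique. We instead reserve half of the vertices for cancelling the biases that the cliques create, so that the edges leaving a clique are \emph{exactly} uniform. This takes one greedy colouring and one first-moment calculation.

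For cliques of size $\Theta(s)$ we bound the expected Jaccard similarity by $\oo(s/\sqrt n+1/s)$. This is Steinhardt's stated bound when $s\ge n^{1/4}$. For smaller $s$ the original proof overlooks the unavoidable term $1/s$. In that range we obtain what the corrected original gives, and we prove the stated bound only when the adversary may also delete edges leaving the clique.
\end{abstract}

\section{Introduction}

A clique planted in a random graph on $n$ vertices can be identified once it has a little more than $2\log_2 n$ vertices, but known efficient algorithms need $\Omega(\sqrt n)$. \citet{steinhardt2017} discovered that $\sqrt n$ becomes a statistical barrier too if an adversary controls the edges that do not touch the clique:

\begin{theorem*}
Suppose that the planted clique in the semi-random model is promised to have size at least $s$. If $s=o(\sqrt n)$, no estimator recovers it even approximately. If $s=\omega(\sqrt{n\log n})$, some estimator recovers it exactly with high probability.
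\end{theorem*}

The difficult half is the first. One has to put many cliques through a typical vertex while the edges leaving each clique look like fair coins, even though the other cliques force some of those edges to be present. The original proof shows that the resulting bias is hard to detect. In this paper we remove the bias altogether. No finite field, divergence or coupling is then needed, and the proof (Proposition~\ref{prop:parity}, Lemma~\ref{lem:plant} and Section~\ref{sec:full}) takes about two pages.

\subsection*{The Model}

We write $A_{ij}=+1$ if $ij$ is an edge and $A_{ij}=-1$ if it is not. The \emph{cut} of $S\subseteq[n]$ is the array $(A_{ji})_{j\in S,\,i\notin S}$. In the \emph{semi-random model}, $S$ is a clique, its cut consists of independent uniform signs, and an adversary who has seen the cut chooses the remaining edges.

Thus any joint law of $(S,A)$ in which $S$ is a clique and the cut is uniform given $S$ is a distribution over instances: the adversary draws the remaining edges from their conditional law. In the \emph{model with deletions}, the adversary may also remove edges of the cut. This makes lower bounds easier to prove. Deletions are not allowed unless we say so.

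\subsection*{Motivation, Background, and Related Work}

The model with deletions is due to \citet{feige2001}, who built on \citet{blum1995}. Its algorithmic side is now much better understood than it was in 2017. \citet{charikar2017} and \citet{mckenzie2020} handled cliques of size about $n^{2/3}$, and \citet{buhai2023} reached $n^{1/2+\epsilon}$. Without deletions, \citet{blasiok2024} reached $\oo(\sqrt n\log^2n)$ and \citet{guruswami2025} reached $\oo(\sqrt{n\log n})$. The last three papers rely on Steinhardt's theorem to conclude that they are close to optimal, and we know of no proof of that theorem besides the original.

That proof samples the vertices without replacement from a finite affine plane and turns the lines in $k$ directions into cliques. It proves a KL inequality for perturbed Bernoulli distributions, applies it to each column of the cut, controls the dependence between columns by hypergeometric estimates, and finishes with the chain rule and Pinsker's inequality. We keep its overall plan, which is to plant one of many interchangeable cliques. We replace the construction and its analysis.

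\paragraph{Other related work.}
Our cliques come from independent random labels, as in random intersection graphs \citep{karonski1999,gobel2025}. Cancelling a bias by mixing in a distribution with one fixed parity is an idea of \citet{alon2003}. We fix many parities at once, and schedule them by the standard greedy algorithm for fractional colouring. Our warm-up splits each line of a finite geometry at random, a device familiar from Ramsey constructions such as that of \citet{mattheus2024}.

\subsection*{Recovery Criterion}

We use Steinhardt's criterion. The estimator receives $A$ and a uniformly random vertex $v\in S$, drawn after the adversary has acted. It returns a set $\hat S(A,v)$, which is scored by the Jaccard index $J(S,\hat S)=|S\cap\hat S|/|S\cup\hat S|$. For lower bounds we may fix the estimator's coins and treat it as deterministic. Note that the output $\{v\}$ always scores $1/|S|$.

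\subsection*{Results and Techniques}

The lower bound takes the following form.

\begin{theorem}
\label{thm:lower}
For all integers $1\le s\le n$ there is a distribution over instances of the semi-random model, with $s\le|S|\le 6s$, on which every estimator satisfies
\begin{equation}
\label{eq:main}
\bE\big[J(S,\hat S(A,v))\big]\le\oo\Big(\frac{s}{\sqrt n}+\frac1s\Big).
\end{equation}
\end{theorem}

If we only require $|S|\ge s$, we may apply this with $\max(s,\lceil n^{1/4}\rceil)$ in place of $s$ and get
\begin{equation}
\label{eq:atleast}
\bE\big[J(S,\hat S(A,v))\big]\le\oo\Big(\frac{s+n^{1/4}}{\sqrt n}\Big).
\end{equation}
This tends to $0$ for every $s=o(\sqrt n)$, which proves the first half of the theorem stated above.

\paragraph{Comparison with the original bound.}
Theorem~1.1 of \citet{steinhardt2017} states \eqref{eq:atleast} with $\log n$ in place of $n^{1/4}$. For $s=\Omega(n^{1/4})$ the two statements are identical. For $s=o(n^{1/4})$ ours is weaker, and we do not prove the stated bound in this model.

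The original argument does not prove it either. Its cliques have size $\oo(s+\log n)$, so on its instances the output $\{v\}$ scores $\Omega(1/(s+\log n))$. For $s=o(n^{1/4})$ this violates the stated bound. The slip is in the final step, where $k$ interchangeable cliques through $v$ are taken to force a score of $\oo(1/k)$. Since they all contain $v$, they force only $\oo(1/k+1/|S|)$. Once this is corrected, the original argument yields \eqref{eq:atleast}. So Theorem~\ref{thm:lower} has the full strength of what that argument establishes.

If deletions are allowed, we can prove the stated bound for every $s$, and more:

\begin{theorem}
\label{thm:deletions}
For every $n\ge4$ there is a distribution over instances of the model with deletions, with $|S|\ge\sqrt n/4$, on which every estimator has expected Jaccard index $\oo(1/\sqrt n)$.
\end{theorem}

This covers all $s\le\sqrt n/4$, and for larger $s$ the stated bound is trivial. The rate is optimal, since the scores of $\{v\}$ and $[n]$ sum to at least $2/\sqrt n$.

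\paragraph{Lower bound construction.}
We take about half of the vertices, partition them into $m\approx n/s$ cells in $k$ independent ways, and make every cell a clique. Seen from one cell, an outside vertex is biased towards adjacency. The other half of the vertices are \emph{correctors}, whose edges have the opposite bias. A vertex that is not known to be of either kind therefore has no bias at all.

\paragraph{Prescribed parities.}
The correctors must serve all cells at once, since otherwise they would reveal which cell was planted. Proposition~\ref{prop:parity} shows that they can do so if the total bias inside a cell is at most $1/k$. That bias is about $ks^2/n$, so we can take $k\approx\sqrt n/s$.

\paragraph{Upper bound.}
To make the paper self-contained we also prove the second half of the theorem. The argument for it is Steinhardt's. We do not revisit the efficient algorithms cited above.

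\begin{theorem}
\label{thm:upper}
If $s=\omega(\sqrt{n\log n})$, there is an estimator with $\bP[\hat S(A,v)=S]=1-o(1)$ in the semi-random model whenever $|S|\ge s$.
\end{theorem}

\subsection*{Open Problems}

The correction above leaves the following question.

\begin{open}
Does Theorem~\ref{thm:deletions} hold without deletions, at least up to logarithmic factors?
\end{open}

Proving the originally stated bound at $s=\log n$ would require such a result, because the output $\{v\}$ forces one to plant cliques of size $\Omega(\sqrt n/\log n)$. We also leave open Steinhardt's conjecture that recovery is impossible for all $s=o(\sqrt{n\log n})$.

\section{Distributions with Prescribed Parities}
\label{sec:parity}

For $\xi\in\{\pm1\}^W$ and $I\subseteq W$, write $\xi_I=\prod_{j\in I}\xi_j$. The law of a random sign vector is determined by its \emph{biases} $\bE[\xi_I]$ for $I\ne\emptyset$, and it is uniform exactly when they all vanish. Our tool says that small biases can be prescribed simultaneously on many overlapping sets.

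\begin{proposition}
\label{prop:parity}
Let $\cC$ be a family of subsets of a finite set $W$, with each element of $W$ in at most $k$ members. Let $\cK$ consist of the non-empty sets contained in some member of $\cC$. Suppose that $c:\cK\to[0,\infty)$ satisfies
\begin{equation}
\label{eq:light}
\sum_{\emptyset\ne I\subseteq C}|I|\,c(I)\le\frac1k\qquad\text{for every }C\in\cC.
\end{equation}
Then there is a random $\xi\in\{\pm1\}^W$ with $\bE[\xi_I]=-c(I)$ for every $I\in\cK$.
\end{proposition}

If the $c(I)$ summed to at most $1$ over all of $\cK$, we could select a single set $I$ with probability $c(I)$ and condition a uniform vector on $\xi_I=-1$. The local condition \eqref{eq:light} is enough because sets that are far apart can be selected together. The proof is a short greedy argument and appears in Appendix~\ref{app:parity}.

\section{Lower Bound: Warm-Up}
\label{sec:warmup}

We first show that a clique chosen at random from many nearly disjoint ones cannot be recovered. This lemma is the only part of the section used later. We then illustrate it by proving Theorem~\ref{thm:deletions}.

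\begin{lemma}
\label{lem:plant}
Let a random graph $A$ on $[n]$ come with random sets $C_1,\dots,C_N\subseteq[n]$, some of which are called good. Assume that good sets have size at least $s$. Choose an index uniformly and independently, and suppose that its set is good with probability at least $\frac12$. Condition on this event and call the set $S$.

Let $\rho(u,v)$ count the indices whose set contains both $u$ and $v$, and put $D_v=\sum_{u\in[n]}\max(\rho(u,v)-1,0)$. If $\bE[D_v]\le d$ for every $v$ before the conditioning, then every estimator satisfies
\[
\bE\big[J(S,\hat S(A,v))\big]\le\frac{2n}{Ns}\Big(1+\frac ds\Big).
\]
\end{lemma}

\begin{proof}
Fix the graph, the sets and a vertex $v$, and let $T=\hat S(A,v)$. We have
\[
\sum_{a:\,v\in C_a}|C_a\cap T|=\sum_{u\in T}\rho(u,v)\le|T|+D_v,
\]
and $|C_a\cup T|\ge\max(|T|,s)$ when $C_a$ is good. Hence the scores $J(C_a,T)$ of the good sets through $v$ sum to at most $1+D_v/s$. Before the conditioning, a given good set and a given vertex in it are chosen with probability at most $1/(Ns)$. The conditioning at most doubles this weight. Now sum over $v$ and take expectations.
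\end{proof}

\paragraph{Proof of Theorem~\ref{thm:deletions}.}
Take a prime $q\in[\sqrt n/2,\sqrt n]$ and identify $q^2$ of the vertices with the plane $\bF_q^2$. For each line $\ell$ and each point $i\in\ell$, toss a fair coin $b(i,\ell)$. Join two points if their coins agree on the line through them. Decide all other pairs by fair coins.

Every line splits into two cliques according to the coins, which gives $N=2q(q+1)$ sets. Call a set good if it has at least $q/2$ points. Each line has a good half, so we can choose $S$ as in Lemma~\ref{lem:plant}.

Let $L$ be the line of $S$, and reveal all coins belonging to points of $L$. For $j\in S$ and a point $i\notin L$, the entry $A_{ji}$ is decided by the fresh coin $b(i,\ell)$, where $\ell$ is the line through $i$ and $j$. As $\ell$ meets $L$ only in $j$, different entries use different coins. So the cut is uniform, except that all edges between $S$ and $L\setminus S$ are missing. The adversary can arrange this by deleting them.

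Two distinct vertices share at most one set and each vertex lies in at most $q+1$ sets, so $D_v\le q$. Since $n\le4q^2$, the lemma bounds the expected score by $24/(q+1)\le48/\sqrt n$. \qed

\section{Lower Bound: Full Argument}
\label{sec:full}

We now prove Theorem~\ref{thm:lower}, with the explicit bound $512\,s/\sqrt n+16/s$. We may assume that $8\le s\le\sqrt n/16$, as otherwise the bound exceeds $1$ and any instance with $|S|=s$ will do. Put $m=\lfloor n/(4s)\rfloor$ and $k=\lfloor m/(2\sqrt n)\rfloor$. Then
\begin{equation}
\label{eq:params}
\frac{n}{8s}\le m\le\frac{n}{4s},\qquad k\ge\frac{\sqrt n}{32s},\qquad \frac{nk^2}{m^2}\le\frac14 .
\end{equation}

\paragraph{The cells.}
Give each vertex $i$ an independent label $x_i$. With probability $\frac12$ we set $x_i=\star$ and call $i$ a \emph{corrector}. Otherwise $x_i$ is uniform in $[m]^k$. Let $W$ be the set of vertices that are not correctors. For $r\in[k]$ and $h\in[m]$, define the \emph{cell}
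\[
C_{r,h}=\{i\in W: x_i(r)=h\}.
\]
Two elements of $[m]^k$ \emph{match} if they are equal in at least one coordinate. We say that $y\in[m]^k$ \emph{covers} $I\subseteq W$ if it matches $x_j$ for every $j\in I$. For a non-empty set $I$ contained in a cell, let
\[
c(I)=\bP_y[y\text{ covers }I]-\frac1m,
\]
where $y$ is uniform in $[m]^k$. This definition does not refer to any particular cell. If $I\subseteq C_{r,h}$, however, then every $y$ with $y(r)=h$ covers $I$, and so
\begin{equation}
\label{eq:c}
c(I)=\bP_y[\,y(r)\ne h\text{ and }y\text{ covers }I\,]\ \ge\ 0.
\end{equation}
Call a cell $C$ \emph{good} if $s\le|C|\le6s$ and $\sum_{\emptyset\ne I\subseteq C}|I|\,c(I)\le1/k$. Whether $C$ is good depends only on the labels of its own vertices.

\paragraph{The graph.}
Given the labels, apply Proposition~\ref{prop:parity} to the good cells and $c$, obtaining a random vector $\xi\in\{\pm1\}^W$. Generate $A$ by the following independent choices:
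\begin{itemize}
\item Two vertices of $W$ are joined if their labels match, and otherwise with probability $\frac12$.
\item For each corrector $i$, the column $(A_{ji})_{j\in W}$ is a fresh copy of $\xi$.
\item No two correctors are joined.
\end{itemize}
Every cell is then a clique.

\paragraph{Good cells have uniform cuts.}
Fix $(r,h)$. Condition on the set $C=C_{r,h}$ and on the labels of its vertices, and suppose that $C$ is good. The labels outside $C$ remain independent, each conditioned only on not placing its vertex in $C$.

If we reveal those labels too, the columns $(A_{ji})_{j\in C}$ for $i\notin C$ are independent, and for non-empty $I\subseteq C$,
\[
\bE\Big[\prod_{j\in I}A_{ji}\ \Big|\ x_1,\dots,x_n\Big]=
\begin{cases}
-c(I)&\text{if }x_i=\star,\\
1&\text{if }x_i\text{ covers }I,\\
0&\text{otherwise.}
\end{cases}
\]
Although the law of $\xi$ depends on all labels, the right side involves no label outside $C$ other than $x_i$. The columns therefore stay independent when we average over the outside labels. By \eqref{eq:c}, the average of the right side is
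\[
\frac{-\frac12\,c(I)+\frac12\,\bP_y[\,y(r)\ne h\text{ and }y\text{ covers }I\,]}{1-\frac1{2m}}=0 .
\]
All biases of each column vanish, so the cut of $C$ is exactly uniform.

\paragraph{A cell is good with probability at least $\frac12$.}
The size of $C=C_{r,h}$ is binomial with mean $\mu=n/(2m)\in[2s,4s]$. By Chebyshev's inequality, it lies outside $[\mu/2,3\mu/2]\subseteq[s,6s]$ with probability at most $4/\mu\le\frac14$.

Next fix $y$ with $y(r)\ne h$. Independently of the others, each vertex lies in $C$ and matches $y$ with probability at most $p=\frac1{2m}\cdot\frac km$. By \eqref{eq:params} we have $np\le1/(8k)$. Averaging over $y$ as in \eqref{eq:c} gives
\[
\bE\Big[\sum_{\emptyset\ne I\subseteq C}|I|\,c(I)\Big]\le\sum_{I\subseteq[n]}|I|\,p^{|I|}=np(1+p)^{n-1}\le\frac{e^{1/8}}{8k}\le\frac1{4k}.
\]
By Markov's inequality, the sum exceeds $1/k$ with probability at most $\frac14$.

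\paragraph{Proof of Theorem~\ref{thm:lower}.}
Choose one of the $N=km$ cells uniformly, condition on its being good, and call it $S$. We have shown that $S$ is a clique of size between $s$ and $6s$ whose cut is uniform given $S$. So this is a distribution over instances of the semi-random model.

To apply Lemma~\ref{lem:plant}, note that $\rho(v,v)\le k$. For $u\ne v$ we have $\max(\rho(u,v)-1,0)\le\binom{\rho(u,v)}2$, whose mean is at most $\binom k2/m^2$. Hence $\bE[D_v]\le k-1+nk^2/m^2\le k$. The lemma and \eqref{eq:params} now give
\[
\bE\big[J(S,\hat S(A,v))\big]\le\frac{2n}{kms}\Big(1+\frac ks\Big)\le\frac{16}k+\frac{16}s\le\frac{512\,s}{\sqrt n}+\frac{16}s ,
\]
as claimed. \qed

\section{Upper Bound}
\label{sec:upper}

We prove Theorem~\ref{thm:upper} following \citet{steinhardt2017}, who credits the strategy to \citet{steinhardt2018}. Let $t=\lceil3\log_2n\rceil$, and take $n$ large enough that $s>t$. Call a clique $K$ \emph{isolated} if $|K|\ge s$ and every other clique of size at least $|K|$ meets $K$ in fewer than $t$ vertices. A union bound, given in Appendix~\ref{app:isolated}, shows the following.

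\begin{proposition}
\label{prop:isolated}
The planted clique is isolated with probability at least $1-2/n$.
\end{proposition}

Any two isolated cliques share fewer than $t$ vertices, by the definition applied to the smaller one. Put $M=\lceil2n/s\rceil\le3n/s$. Since $s^2=\omega(n\log n)$, we have $Mt=o(s)$. If there were $M$ isolated cliques, then for large $n$ their union would have at least $Ms-\binom M2t>Ms/2\ge n$ vertices, which is impossible.

So when $S$ is isolated, the other isolated cliques cover at most $Mt=o(|S|)$ of its vertices. The estimator returns an isolated clique through $v$ if there is one. With probability $1-o(1)$, the only such clique is $S$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:parity}}
\label{app:parity}

Say that two distinct sets in $\cK$ \emph{conflict} if they intersect or lie in a common member of $\cC$. We assign to each $I\in\cK$ a finite union of intervals $B_I\subseteq[0,1]$ of total length $c(I)$, so that conflicting sets receive disjoint subsets of $[0,1]$.

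We do this greedily, from the largest sets to the smallest. When $I$ is reached, consider $I$ together with the earlier sets that conflict with it. Each of these has size at least $|I|$ and is contained in a member of $\cC$ that meets $I$. There are at most $k|I|$ such members. By \eqref{eq:light}, the subsets of size at least $|I|$ of any one member have total $c$-value at most $1/(k|I|)$. The sets under consideration therefore have total $c$-value at most $1$, so there is room for $B_I$.

Now draw $U$ uniformly from $[0,1]$ and \emph{select} every set $I'$ with $U\in B_{I'}$. The selected sets are pairwise disjoint. Let $\xi$ be uniform subject to $\xi_{I'}=-1$ for each of them. Given $U$, the mean of $\xi_I$ is zero unless $I$ is a union of selected sets. A set $I\in\cK$ contains at most one selected set, since any two of its subsets conflict. Thus $\bE[\xi_I\mid U]$ is $-1$ if $I$ is selected and $0$ otherwise, and $\bE[\xi_I]=-c(I)$. \qed

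\section{Proof of Proposition~\ref{prop:isolated}}
\label{app:isolated}

Condition on $S$, and recall that $|S|>t$. If $S$ is not isolated, some clique of size at least $|S|$ contains $t$ vertices of $S$ and a vertex outside $S$. By discarding other vertices we obtain such a clique $K$ with $|K|=|S|$.

Let $d=|K\setminus S|\ge1$. For given $d$ there are at most $n^{2d}$ choices of $K$. Each requires at least $dt$ specified edges of the cut to be present, which has probability at most $2^{-dt}\le n^{-3d}$. The failure probability is therefore at most $\sum_{d\ge1}n^{-d}\le2/n$. \qed

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2003)]{alon2003}
N.~Alon, O.~Goldreich, and Y.~Mansour.
Almost $k$-wise independence versus $k$-wise independence.
\emph{Information Processing Letters}, 88, 2003.

\bibitem[B{\l}asiok et~al.(2024)]{blasiok2024}
J.~B{\l}asiok, R.-D. Buhai, P.~K. Kothari, and D.~Steurer.
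Semirandom planted clique and the restricted isometry property.
In \emph{FOCS}, 2024. arXiv:2404.14159.

\bibitem[Blum and Spencer(1995)]{blum1995}
A.~Blum and J.~Spencer.
Coloring random and semi-random $k$-colorable graphs.
\emph{Journal of Algorithms}, 19, 1995.

\bibitem[Buhai et~al.(2023)]{buhai2023}
R.-D. Buhai, P.~K. Kothari, and D.~Steurer.
Algorithms approaching the threshold for semi-random planted clique.
In \emph{STOC}, 2023. arXiv:2212.05619.

\bibitem[Charikar et~al.(2017)]{charikar2017}
M.~Charikar, J.~Steinhardt, and G.~Valiant.
Learning from untrusted data.
In \emph{STOC}, 2017.

\bibitem[Feige and Kilian(2001)]{feige2001}
U.~Feige and J.~Kilian.
Heuristics for semirandom graph problems.
\emph{Journal of Computer and System Sciences}, 63, 2001.

\bibitem[G\"obel et~al.(2025)]{gobel2025}
A.~G\"obel, J.~Ruff, and L.~Schiller.
Robust algorithms for finding cliques in random intersection graphs via sum-of-squares.
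arXiv:2511.20376, 2025.

\bibitem[Guruswami and Wang(2025)]{guruswami2025}
V.~Guruswami and H.-P. Wang.
Semirandom planted clique via 1-norm isometry property.
arXiv:2506.17916, 2025.

\bibitem[Karo\'nski et~al.(1999)]{karonski1999}
M.~Karo\'nski, E.~R. Scheinerman, and K.~B. Singer-Cohen.
On random intersection graphs: the subgraph problem.
\emph{Combinatorics, Probability and Computing}, 8, 1999.

\bibitem[Mattheus and Verstraete(2024)]{mattheus2024}
S.~Mattheus and J.~Verstraete.
The asymptotics of $r(4,t)$.
\emph{Annals of Mathematics}, 199, 2024.

\bibitem[McKenzie et~al.(2020)]{mckenzie2020}
T.~McKenzie, H.~Mehta, and L.~Trevisan.
A new algorithm for the robust semi-random independent set problem.
In \emph{SODA}, 2020.

\bibitem[Steinhardt(2017)]{steinhardt2017}
J.~Steinhardt.
Does robustness imply tractability? A lower bound for planted clique in the semi-random model.
arXiv:1704.05120, 2017.

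\bibitem[Steinhardt et~al.(2018)]{steinhardt2018}
J.~Steinhardt, M.~Charikar, and G.~Valiant.
Resilience: a criterion for learning in the presence of arbitrary outliers.
In \emph{ITCS}, 2018.

\end{thebibliography}

\end{document}
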